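\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\N}{\mathcal N}
\newcommand{\B}{\mathcal B}
\newcommand{\Zon}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\init}{{\rm in}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[The Hyperdeterminant and Triangulations of the $n$-Cube]{The
Hyperdeterminant and \\ Triangulations of the $n$-Cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The hyperdeterminant of format $2\times\cdots\times 2$ with $n$ factors has
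$\bigl((1+o(1))\,n/(2e)\bigr)^{n2^n}$ terms. We prove that the same formula
counts the faces of any given dimension of its Newton polytope, the lattice
points of that polytope whose monomials are missing from the hyperdeterminant,
and the regular triangulations and the coarsest regular subdivisions of the
$n$-cube. This extends to large $n$ the census that Huggins, Sturmfels, Yu and
Yuster computed for $n=4$.
\end{abstract}

\maketitle

\section{Introduction}

This paper offers three things for cubes of large dimension:
\begin{itemize}
\item the growth rate of the number of terms of the hyperdeterminant, and of
the number of terms that it omits,
\item the growth rate of every face number of its Newton polytope and of the
secondary polytope of the cube,
\item an explicit regular subdivision of the cube that is responsible for
the lower bounds on these face numbers.
\end{itemize}

\smallskip

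The smallest hyperdeterminant is $D_2=c_{00}c_{11}-c_{01}c_{10}$. Its two terms
match the two triangulations of a square. In general, the
{\em hyperdeterminant} $D_n$ is the irreducible polynomial in $2^n$ unknowns
$c_v$, $v\in\{0,1\}^n$, that vanishes whenever the hypersurface
$\sum_v c_vx^v=0$ is singular. Its {\em Newton polytope} $\N(D_n)$ is the convex
hull of its exponent vectors. A monomial is {\em missing} if its exponent vector
lies in $\N(D_n)$ but its coefficient in $D_n$ is zero. By the work of Gel'fand,
Kapranov and Zelevinsky \cite{GKZ}, the polytope $\N(D_n)$ is a Minkowski summand
of the {\em secondary polytope} of the $n$-cube, whose vertices are the regular
triangulations and whose facets are the coarsest regular subdivisions.

Our point of departure is the census of Huggins, Sturmfels, Yu and Yuster
\cite[Theorems 1 and 2]{HSYY}. It is the last column of the following table;
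the number $87959448$ goes back to Pfeifle and Rambau \cite{PR}.
$$
\begin{array}{l|rrr}
 & n=2 & n=3 & n=4\\ \hline
\text{monomials of } D_n & 2 & 12 & 2894276\\
\text{missing monomials} & 0 & 0 & 20992\\
\text{vertices of } \N(D_n) & 2 & 6 & 25448\\
\text{facets of } \N(D_n) & 2 & 8 & 268\\
\text{regular triangulations} & 2 & 74 & 87959448\\
\text{coarsest regular subdivisions} & 2 & 22 & 80876
\end{array}
$$
We show that all six rows obey one asymptotic law. Logarithms are natural
unless a base is shown, and implied constants are absolute.

\begin{theorem}\label{thm:hyper}
Let $X_n$ be the number of monomials of $D_n$, or the number of missing
monomials, or the number of $k$-dimensional faces of $\N(D_n)$ for any $k=k(n)$
with $0\le k<\dim\N(D_n)$. Then, as $n\to\infty$,
\begin{equation}\label{eq:main}
\log X_n \quad=\quad
2^n\,\bigl(\,n\log n\,-\,(1+\log 2)\,n\,+\,O(\log^2 n)\,\bigr).
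\end{equation}
In particular, $X_n^{1/(n2^n)}\sim n/(2e)$.
\end{theorem}

\begin{theorem}\label{thm:secondary}
Formula \eqref{eq:main} also holds for every entry of the $f$-vector of the
secondary polytope of the $n$-cube. Thus it counts both the regular
triangulations and the coarsest regular subdivisions of the $n$-cube.
\end{theorem}

The symmetry group of the cube has order $2^nn!$, so \eqref{eq:main} counts
orbits as well. The vertices of $\N(D_n)$ are the $D$-equivalence classes of
regular triangulations. For $n=4$ there are far fewer classes than
triangulations, and far fewer facets than vertices. On the scale of
\eqref{eq:main} these differences disappear.

The main term in \eqref{eq:main} is essentially $2^n\log(n!/2^n)$. For the first
row of the table we can make the error smaller.

\begin{theorem}\label{thm:terms}
There are constants $C_1,C_2>0$ such that, for large $n$, the number $M_n$ of
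monomials of $D_n$ satisfies
$$ C_1\,n^{-3/2}\cdot\frac{n!}{2^n}\quad\le\quad M_n^{1/2^n}
\quad\le\quad C_2\,n\cdot\frac{n!}{2^n}. $$
\end{theorem}

To our knowledge, the order of $\log X_n$ had not been determined for any row
of the table. Joswig, Klimm and Spitz \cite{JKS}, who interpret regular
triangulations of cubes as types of truthful auctions, record that their number
is unknown for $n\ge5$. The best earlier lower bound that we know for the last
row comes from Loho, Padrol and Poullot \cite{LPP}. They found $2^{2^{n-2}}$ rays
of the submodular cone, which is one normal cone of the secondary polytope.
Theorem~\ref{thm:secondary} raises the logarithm of this bound by a factor of
order $n\log n$, though it says nothing about that single cone.

Several of our tools have precedents. Allamigeon, Chen, Gaubert and Goaoc
\cite{ACGG} determined the growth rate of the number of regular triangulations of
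a product of two simplices, one of them fixed. Their upper bound, like ours,
counts lattice points. Padrol, Philippe and Santos \cite{PPS} obtained many regular
triangulations by treating one point at a time. Our construction is closest to
that of Castillo and Ferroni \cite{CF}, who built $0/1$-polytopes with
$n!\,e^{-O(\log^2n)}$ facets. Like them, we start from the maximal chains of the
Boolean lattice and give up $O(\log n)$ coordinates to encode integers. Here the
chains must be turned into circuits, and these must be spread over almost all
vertices of the cube.

Section 2 reviews the secondary polytope and proves all upper bounds.
Theorem~\ref{thm:terms} is proved in Section 3. Section 4 constructs a regular
subdivision that has $n!\,e^{-O(\log^2 n)}$ circuits among its cells. We use it to
count vertices and facets in Section 5, and missing monomials in Section 6.

\section{The secondary polytope of the $n$-cube}

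Let $Q=\{0,1\}^n$. We identify a vertex $v\in Q$ with a subset of
$[n]=\{1,\dots,n\}$, and we write $e_v$ for the corresponding unit vector of
$\RR^Q$. A {\em relation} is a vector $\lambda\in\RR^Q$ with $\sum_v\lambda_v=0$ and
$\sum_v\lambda_v v=0$. A {\em circuit} is a minimal affinely dependent subset of
$Q$. It supports a unique primitive integer relation, up to sign. A circuit is
{\em interior} if it lies in no facet of the cube.

A vector $w\in\RR^Q$ defines the {\em regular subdivision} $\Pi_w$. Its
{\em cells} are the subsets of $Q$ on which $w(v)-\la a,v\ra$ is minimal, for some
$a\in\RR^n$. Faces of cells are cells. The {\em initial form} $\init_w(P)$ of a
polynomial $P$ is the sum of its terms of least $w$-weight. We refer to \cite{DRS}
for background on subdivisions.

Each nonempty $C\subseteq Q$ has a {\em discriminant} $\Delta_C$ and a
{\em principal determinant} $E_C$. Both are polynomials in the $c_v$ with
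$v\in C$. The discriminant is either $1$ or irreducible. In the second case it
involves all these unknowns, by biduality. Any two exponent vectors of $E_C$, and
hence of any factor of $E_C$, differ by a relation supported on $C$. We have
$D_n=\Delta_Q$, and we put $E_n=E_Q$. The following facts are from \cite{GKZ}.

\smallskip

\noindent{\bf (F1)} \cite[Theorems 10.1.2 and 5.3.16]{GKZ}. We have
$E_C=\pm\prod_G\Delta_G^{m(G,C)}$. The product is over the faces $G$ of $C$, and
$m(G,C)\ge1$ is the multiplicity of the toric variety of $C$ along the orbit of
$G$. If $C$ is a face of the cube then all exponents are $1$.

\smallskip

\noindent{\bf (F2)} \cite[Theorems 10.1.4 and 7.2.4]{GKZ}. The Newton polytope
$\N(E_n)$ is the secondary polytope. It is the convex hull of the
{\em GKZ vectors} $x_T$ of the triangulations $T$, where $x_T(v)$ is the total
normalized volume of the maximal simplices of $T$ at $v$. Its nonempty faces
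correspond to the regular subdivisions, ordered by refinement, and the face
minimized by $w$ corresponds to $\Pi_w$. The degree of $E_n$ is $(n+1)!$.

\smallskip

\noindent{\bf (F3)} \cite[Theorem 10.1.12$'$]{GKZ}. Up to a nonzero constant,
$\init_w(E_n)=\prod_C E_C^{i(C)}$. The product is over the maximal cells $C$ of
$\Pi_w$, and $i(C)$ is the index in $\ZZ^n$ of the affine lattice spanned by $C$.

\smallskip

\noindent{\bf (F4)} \cite[Proposition 9.1.8]{GKZ}. The discriminant of a circuit is
a binomial whose two exponent vectors differ by the primitive relation.

\begin{lemma}\label{lem:circuit}
If an interior circuit $Z$ is a cell of $\Pi_w$, then $\Delta_Z$ divides
$\init_w(D_n)$.
\end{lemma}

\begin{proof}
The circuit is a face of a maximal cell, so $\Delta_Z$ divides $\init_w(E_n)$ by
(F1) and (F3). Being irreducible, it divides $\init_w(\Delta_F)$ for some face $F$
of the cube. Then $F\supseteq Z$, and hence $F=Q$.
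\end{proof}

\begin{example}[\bf Two prisms]
Let $n=3$ and $w(v)=|v_1-v_2|$. The subdivision $\Pi_w$ consists of two prisms that
meet in the interior circuit $\{000,001,110,111\}$, and
$\init_w(D_3)=(c_{000}c_{111}-c_{001}c_{110})^2$. Four squares on the boundary of
the cube are cells too, but they contribute no factor. \qed
\end{example}

\begin{lemma}\label{lem:summand}
Let $P$ be a Minkowski summand of a face of a polytope $R$. Then $P$ has at most as
many vertices, as many facets, and as many faces in total as $R$.
\end{lemma}

\begin{proof}
The claim is clear when $P$ is a face of $R$, so let $P$ be a summand of $R$. The
normal fan of $R$ refines that of $P$, which settles the vertices and the total.
Moreover, the support function of $P$ is linear on each normal cone of $R$. Hence
$P$ is cut out of a translate of the affine span of $R$ by one inequality for each
facet of $R$.
\end{proof}

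Counting lattice points bounds the number of vertices of $\N(E_n)$. The next result
makes the same count work for all faces. Its proof uses the description of the
secondary polytope by integrals of sections, due to Billera and Sturmfels
\cite{BS}.

\begin{proposition}\label{prop:interior}
Every nonempty face of $\N(E_n)$ has a point of $\frac1{n+2}\ZZ^Q$ in its relative
interior.
\end{proposition}

\begin{proof}
Let $x_T$ be a vertex of a face $F$, and let $x_{T_1},\dots,x_{T_r}$ be its
neighbors in $F$. We claim that each maximal simplex $\sigma$ of $T$ is absent from
at most $n+1$ of the $T_i$. Suppose $\sigma\notin T_i$, and consider the subdivision
that corresponds to the edge $[x_T,x_{T_i}]$. Its cell containing $\sigma$ is larger
than $\sigma$. So this cell contains a maximal simplex $\sigma'$ of $T$ that shares a
facet with $\sigma$. The relation on $\sigma\cup\sigma'$ is orthogonal to every $w$
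that induces the subdivision, and so it is parallel to the edge. Thus the facet
$\sigma\cap\sigma'$ determines $i$. This proves the claim.

For $y\in[0,1]^n$, let $\gamma_T(y)\in\RR^Q$ be the vector of barycentric coordinates
of $y$ in $T$. Then $x_T=(n+1)!\int\gamma_T(y)\,dy$. By the claim,
$$ \gamma(y)\quad=\quad\gamma_T(y)\,+\,\frac1{n+1}\sum_{i=1}^r
\bigl(\gamma_{T_i}(y)-\gamma_T(y)\bigr) $$
is a convex combination of $\gamma_T(y)$ and the $\gamma_{T_i}(y)$. For generic $w$
we therefore have $\la w,\gamma(y)\ra\ge\la w,\gamma_{\Pi_w}(y)\ra$ for all $y$.
Put $s=\sum_i(x_{T_i}-x_T)$. Integration shows that $x_T+s/(n+1)$ lies in
$\N(E_n)$, and hence in $F$.

A face of $F$ that contains $x_T+s/(n+2)$ must contain both $x_T$ and $x_T+s/(n+1)$.
It then contains every $x_{T_i}$, so it equals $F$. Hence $x_T+s/(n+2)$ is the
desired point.
\end{proof}

We can now prove {\em the upper bounds in Theorems \ref{thm:hyper},
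\ref{thm:secondary} and \ref{thm:terms}}. The number of nonnegative integer vectors
in $\RR^Q$ with a given coordinate sum $d$ is at most
$\binom{d+2^n}{2^n}\le(e+ed/2^n)^{2^n}$. Since $\deg D_n\le(n+1)!$, the number of
lattice points of $\N(D_n)$ is at most
$$ \bigl(e+e\,(n+1)!/2^n\bigr)^{2^n}. $$
This bounds both the monomials and the missing monomials. By
Proposition~\ref{prop:interior} and Lemma~\ref{lem:summand}, the number of nonempty
faces of $\N(E_n)$, or of $\N(D_n)$, is at most
$$ \bigl(e+e\,(n+2)!/2^n\bigr)^{2^n}. $$
Stirling's formula puts these bounds into the form \eqref{eq:main}.

\section{The monomial expansion}

In this section we prove the lower bound in Theorem~\ref{thm:terms}, by finding an
initial form of $D_n$ with binomial factors of high multiplicity.

Call the sets $\{2j-1,2j\}\subseteq[n]$ {\em couples}. The {\em index} $j(S)$ of
$S\subseteq[n]$ is the least $j\le n/2$ such that $2j-1\in S$ and $2j\notin S$. If there
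is no such $j$, the index is $\infty$. For the rest of the paper we fix a total order on
$Q$ in which sets of larger index come earlier.

\begin{lemma}\label{lem:terms}
Let $I\subseteq Q$. For $v\in I$ let $B_v=c_vM_v-M'_v$, where $M_v$ and $M_v'$ are
monomials in the unknowns that precede $c_v$. A nonzero polynomial that is divisible
by $\prod_{v\in I}B_v^{m_v}$ has at least $\prod_{v\in I}(1+m_v)$ terms.
\end{lemma}

\begin{proof}
Let $v$ be the last element of $I$. As a polynomial in $c_v$, our polynomial has a
nonzero root of multiplicity at least $m_v$. So it has at least $m_v+1$ nonzero
coefficients. This is Haj\'os' lemma, which follows from Vandermonde's determinant.
Each coefficient is divisible by the product over $I\setminus\{v\}$, and we conclude
by induction.
\end{proof}

In this section only, let $w(v)=\sum|v_i-v_{i'}|$, summed over all pairs $\{i,i'\}$
that are not couples. Then $\Pi_w$ is cut out by the corresponding hyperplanes
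$v_i=v_{i'}$. Call two orderings of $[n]$ equivalent if they differ by swapping the
members of couples that stand next to each other. A maximal cell of $\Pi_w$ consists of
the initial segments of all orderings in one equivalence class. So it is a chain in
which some steps of length two have been widened to {\em diamonds}
$$ Z\,=\,\{\,T,\ T\cup\{a\},\ T\cup\{b\},\ T\cup\{a,b\}\,\},
\qquad\{a,b\}\text{ a couple}. $$
Every maximal cell contains a unimodular simplex, so $i(C)=1$. The same description
holds on each face of the cube, with $[n]$ replaced by the set of free coordinates.

Let $p(U)$ be the number of couples contained in $U$, and let $d_t$ be the number of
derangements of $t$ objects. Put $\rho(U)=d_{|U|}-p(U)\,d_{|U|-2}$, where the second
term is zero if $p(U)=0$.

\begin{proposition}[\bf Multiplicity of a diamond]\label{prop:diamond}
Let $Z$ be as above, and let $T'=[n]\setminus(T\cup\{a,b\})$. The multiplicity of
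$\Delta_Z$ in $\init_w(D_n)$ is $\rho(T)\rho(T')$.
\end{proposition}

\begin{proof}
Let $C$ be a maximal cell, in some face of the cube, that contains $Z$. It is a
distributive lattice, and its toric variety is defined by one quadratic binomial for
each diamond \cite{Hib}. At a point of the orbit of $Z$, exactly the four coordinates
in $Z$ are nonzero. There the binomials of $Z$ and of the diamonds that touch $Z$
vanish to order one, and the others vanish to order two. Their lowest-order parts form
a regular sequence, since they have pairwise coprime leading terms in a suitable term
order. Hence $m(Z,C)=2^f$, where $f$ is the number of diamonds of $C$ disjoint from $Z$.

A face $F\supseteq Z$ of the cube has free coordinates $U\cup\{a,b\}\cup U'$, for
arbitrary $U\subseteq T$ and $U'\subseteq T'$. By (F1) and (F3), the multiplicity of
$\Delta_Z$ in $\init_w(E_F)$ is the sum of the numbers $m(Z,C)$ over the maximal cells
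$C\supseteq Z$ in $F$. This sum counts pairs of orderings of $U$ and $U'$, with a factor
$1/2$ if the first ends with a couple and a factor $1/2$ if the second begins with one.
So it equals $\nu(U)\nu(U')$, where
$$ \nu(U)\,=\,|U|!\,-\,p(U)\,(|U|-2)!\,. $$
Now $E_F$ is the product of the discriminants of the faces of $F$, and only faces that
contain $Z$ can contribute the factor $\Delta_Z$. M\"obius inversion over the pairs
$(U,U')$ gives the result, because $\sum_{U\subseteq T}(-1)^{|T\setminus U|}|U|!=d_{|T|}$
and therefore $\sum_{U\subseteq T}(-1)^{|T\setminus U|}\nu(U)=\rho(T)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:terms}]
For $t\ge2$ we have $t!/3\le d_t\le t!/2$, and $d_1=0$. Since $p(T)\le|T|/2$, this gives
$\rho(T)\ge|T|!/4$ whenever $|T|\ge3$.

Let $I$ consist of the sets $S$ of finite index with $4\le|S|\le n-4$. For $S\in I$, let
$Z_S$ be the diamond through $S$ that belongs to the couple number $j(S)$. Its other
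three vertices have larger index than $S$. By Proposition~\ref{prop:diamond}, the
multiplicity of $\Delta_{Z_S}$ in $\init_w(D_n)$ is at least
$$ \frac{(|S|-1)!\,(n-|S|-1)!}{16}\quad\ge\quad
\frac{(n-2)!}{16\binom{n-2}{\lfloor n/2\rfloor-1}}\quad\ge\quad
Y:=C_0\,n^{-3/2}\,\frac{n!}{2^n}, $$
for some constant $C_0>0$. Lemma~\ref{lem:terms} gives $M_n\ge Y^{|I|}$. The fraction of
sets outside $I$ is at most $(3/4)^{\lfloor n/2\rfloor}+O(n^32^{-n})$, while
$\log Y=O(n\log n)$. Hence $M_n^{1/2^n}\ge Y/2$ for large $n$.
\end{proof}

\section{A subdivision with many circuits}

A binomial factor of high multiplicity produces many monomials, but only two extreme
ones. To obtain many faces we need many {\em different} circuits. We get them by lowering
$O(\log n)$ vertices in the staircase triangulation. From now on $n$ is large and
$\ell=\lceil3\log_2n\rceil$.

\smallskip

\noindent{\bf The vector $\mu$.}
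Let $\mu\in\ZZ^{4\ell}$ have the entries $2^i,2^i,-2^i,-2^i$ for $i=0,\dots,\ell-1$, with
$\mu_1=1$. Let $\B\subset\{0,1\}^{4\ell}$ consist of the indicator vectors of all pairs of
positions with entries $(2^i,-2^i)$, of one triple of positions with entries
$(2^i,2^i,-2^{i+1})$ for each $i<\ell-1$, and of the complements of these sets. A vector is
orthogonal to $\B$ exactly when it is a multiple of $\mu$. Writing $b=|\B|$ and $\one$ for
the all-ones vector, we thus have
\begin{equation}\label{eq:B}
{\rm span}\,\B=\mu^\perp,\qquad \sum_{\beta\in\B}\beta=\frac b2\,\one,\qquad b\le10\ell .
\end{equation}

\noindent{\bf The coordinates.}
We split the last coordinates in $[n]$ into $2b+2\ell$ {\em groups} of size $\ell$. These are
two {\em reserve groups} $R^+_\beta$ and $R^-_\beta$ for each $\beta\in\B$, and $2\ell$
{\em digit groups}. The at most $22\ell^2$ coordinates in the groups are {\em auxiliary}. The
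others form an initial segment of $[n]$ and are {\em plain}. Define $z\in2\ZZ^n$ as follows.
For plain $i$ put $z_i=2i+2$. On $\ell$ of the digit groups put $z_i=2$. On all other groups put
$z_i=0$.

\smallskip

\noindent{\bf The special vertices.}
We define two $0/1$-matrices $G^+$ and $G^-$ of size $4\ell\times n$ by their columns.
\begin{itemize}
\item For $i\in R^+_\beta$, column $i$ is $\beta$ in $G^+$ and $\one$ in $G^-$.
\item For $i\in R^-_\beta$, column $i$ is $\one$ in $G^+$ and $\beta$ in $G^-$.
\item For every other $i$, column $i$ of both matrices is a nonconstant vector $\chi$ with
$\la\mu,\chi\ra=z_i$. If $z_i=0$, take $\chi\in\B$. Otherwise use the binary expansion of
$z_i\le2n$.
\end{itemize}
The rows $g^\pm_1,\dots,g^\pm_{4\ell}$ of $G^\pm$ are the {\em special vertices} of the cube. By
construction,
\begin{equation}\label{eq:z}
\sum_t\mu_t\,g_t^+\quad=\quad\sum_t\mu_t\,g_t^-\quad=\quad z .
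\end{equation}
These $8\ell$ vertices are distinct. Indeed, two rows of one matrix differ because $\B$ spans
$\mu^\perp$. Also, a row of $G^+$ equals $1$ on all the groups $R^-_\beta$, and no row of $G^-$
does.

\smallskip

\noindent{\bf The heights.}
Define a strictly decreasing sequence $\phi_1>\dots>\phi_n$ by
$$ \phi_{2i-1}=3\cdot2^{\ell-i},\quad\phi_{2i}=2\cdot2^{\ell-i}\quad(1\le i\le\ell),
\qquad\phi_p=-p\quad(p>2\ell). $$
Put $\kappa=2(\phi_2+\phi_4+\dots+\phi_{2\ell})$. Let $W$ be sufficiently large in terms of $n$,
and set
$$ w(v)\,=\,\begin{cases}
\phi_1+\dots+\phi_{|v|}&\text{if $v$ is not special},\\
\kappa-W&\text{if } v=g_1^\pm,\\
-W&\text{if } v=g_t^\pm\text{ with } t>1.\end{cases} $$
If $v$ and $v'$ are incomparable sets and neither is special, then
$w(v)+w(v')>w(v\cup v')+w(v\cap v')$. Consequently,
\begin{equation}\label{eq:incomparable}
\text{no cell of $\Pi_w$ contains two incomparable non-special vertices.}
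\end{equation}

Call $S\subseteq[n]$ {\em good} if $n/3\le|S|\le2n/3$, if $j(S)\le\ell$, and if both $S$ and its
complement meet every group. The fraction of sets that are not good is at most
$2e^{-n/18}+(3/4)^\ell+44\ell\,2^{-\ell}=o(1/n)$. So the number $K$ of good sets satisfies
\begin{equation}\label{eq:K}
K-2\,\ge\,(1-1/n)\,2^n .
\end{equation}

For each good set $S$ we fix two choices. From each reserve group we choose one element outside
$S$. These elements form a set $R$, and we put $r=n-|R|=n-2b$. From each digit group we choose one
element of $S$. We arrange these elements into $\ell$ {\em digit pairs}, on each of which $z$ takes
the values $0$ and $2$.

\begin{definition}
Let $S$ be good, with $s=|S|$ and $j=j(S)$. For an ordering $\pi=(\pi_1,\dots,\pi_r)$ of
$[n]\setminus R$, write $\pi[p]=\{\pi_1,\dots,\pi_p\}$. We call $\pi$ a {\em word of $S$} if
\begin{enumerate}
\item[(a)] $\{\pi_{2i-1},\pi_{2i}\}$ is the $i$th digit pair for $i=1,\dots,\ell$, and
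$\sum_p\phi_pz_{\pi_p}=\kappa$;
\item[(b)] $\pi[s]=S$, $\pi_s=2j-1$, $\pi_{s+1}=2j$, and $2i$ comes before $2i-1$ for every $i<j$;
\item[(c)] no two consecutive letters among $\pi_{2\ell+1},\dots,\pi_r$ are both auxiliary.
\end{enumerate}
To a word we attach the following vectors in $\ZZ^Q$:
$$ h_\pi\,=\,\sum_{p=1}^rz_{\pi_p}\bigl(e_{\pi[p]}-e_{\pi[p-1]}\bigr),\qquad
\lambda^\pm_\pi\,=\,\sum_t\mu_t\,e_{g_t^\pm}\,-\,h_\pi. $$
\end{definition}

No set $\pi[p]$ is special, because every special vertex meets $R$. By \eqref{eq:z}, and because $z$
vanishes on $R$, the vectors $\lambda_\pi^\pm$ are relations. They are primitive since $\mu_1=1$. All
entries of $h_\pi$ are even.

\begin{lemma}\label{lem:words}
Every good set $S$ has at least $L:=n!\,2^{-n}n^{-25\ell}$ words. For each word $\pi$ of $S$, the
support of $h_\pi$ contains $S$, and its other members have larger index than $S$. Distinct words of
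$S$ give distinct supports.
\end{lemma}

\begin{proof}
Leave the order within the digit pairs open, and place $2j-1$ and $2j$ as in (b). It remains to order
$q=s-2\ell-1$ letters in $S$ and $q'=r-s-1$ letters outside $S$. Here $q,q'\ge n/4$ and
$q+q'\ge n-24\ell$. In a random choice, two given letters are adjacent with probability at most $8/n$.
So (c) fails with probability $O(\ell^4/n)$, which is less than $1/2$.

Let $i<j$. The letters $2i-1$ and $2i$ are plain. If exactly one of them lies in $S$ then it is $2i$,
and they are in the required order. Otherwise we may swap them without affecting (c). Hence at least
$$ 2^{-j}\,q!\,q'!\quad\ge\quad2^{-\ell}\,2^{-n}\,(q+q')!\quad\ge\quad L $$
choices satisfy (b) and (c).

For each such choice, $\sum_{p>2\ell}\phi_pz_{\pi_p}=-2y$ for an integer $y$ with
$0\le y<n^3\le2^\ell$. The digit pairs contribute $\kappa+2\sum_i y_i2^{\ell-i}$, where $y_i=1$ if the
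letter with $z=2$ comes first in the $i$th pair, and $y_i=0$ otherwise. So (a) holds for exactly one way
of ordering the digit pairs, namely the one given by the binary expansion of $y$.

For $0<p<r$, the entry of $h_\pi$ at $\pi[p]$ is $z_{\pi_p}-z_{\pi_{p+1}}$. By (c), it is nonzero for
$2\ell<p<r$. So the support contains $S$ and, given $S$, it determines $\pi_{2\ell+1},\dots,\pi_r$. By the
previous paragraph it determines $\pi$. Finally, (b) says that no $\pi[p]$ has index less than $j$, and
that only $\pi[s]$ has index $j$.
\end{proof}

\begin{proposition}[\bf Words give circuits]\label{prop:cells}
For every word $\pi$, the supports $Z_\pi^+$ of $\lambda_\pi^+$ and $Z_\pi^-$ of $\lambda_\pi^-$ are
interior circuits, and they are cells of $\Pi_w$.
\end{proposition}

\begin{proof}
By symmetry it suffices to treat $Z^+_\pi$. We first show that
$$ C\,=\,\{g_1^+,\dots,g_{4\ell}^+\}\,\cup\,\{\pi[0],\dots,\pi[r]\} $$
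is a cell. Let $\theta\in\RR^{4\ell}$ be the sum of the columns $\pi_p$ of $G^+$ with weights $\phi_p$,
minus $\kappa$ times the first unit vector. By \eqref{eq:z} and (a),
$$ \la\mu,\theta\ra\,=\,\sum_p\phi_pz_{\pi_p}-\kappa\,=\,0 . $$
By \eqref{eq:B} we can write $\theta=\sum_\beta\tau_\beta\beta$, with coefficients that do not depend on
$W$. Define $a\in\RR^n$ by
$$ a_{\pi_p}=\phi_p,\qquad a_i=-\frac Wb-\tau_\beta\ \ (i\in R\cap R_\beta^+),\qquad
a_i=-\frac W{2b}\ \ (i\in R\cap R^-_\beta). $$

For large $W$ we have $a_i<\phi_n$ for all $i\in R$. So a non-special vertex $v$ satisfies
$\la a,v\ra\le\phi_1+\dots+\phi_{|v|}=w(v)$, with equality exactly when $v$ is one of the $\pi[p]$. For the
special vertices, \eqref{eq:B} and the fact that $G^+$ and $G^-$ agree on their $\theta$-contributions
up to terms independent of $W$ give
\begin{align*}
w(g_t^+)-\la a,g_t^+\ra&\,=\,-W-\theta_t+\Bigl(\frac W2+\theta_t\Bigr)+\frac W2\,=\,0,\\
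w(g_t^-)-\la a,g_t^-\ra&\,=\,-W+W+\frac W4+(\text{terms independent of }W)\,>\,0 .
\end{align*}
There are finitely many words, so one value of $W$ serves for all of them. Hence $C$ is a cell.

Consider a relation supported on $C$, and let $\eta\in\RR^{4\ell}$ be its part on the special vertices. The
sets $\pi[p]$ avoid $R$. So the coordinate in $R\cap R_\beta^+$ gives $\la\eta,\beta\ra=0$ for each
$\beta\in\B$, and $\eta$ is a multiple of $\mu$. Since the chain is affinely independent, the relation is a
multiple of $\lambda_\pi^+$. Therefore $Z_\pi^+$ is a circuit and $C$ is an iterated pyramid over it. In
particular, $Z^+_\pi$ is a face of $C$, and hence a cell.

The circuit contains all rows of $G^+$. It also contains $\pi[1]$, because $z_{\pi_1}\ne z_{\pi_2}$. The only
constant columns of $G^+$ equal $\one$ and belong to reserve groups, on which $\pi[1]$ vanishes. So no
coordinate is constant on $Z_\pi^+$.
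\end{proof}

By Lemma~\ref{lem:words}, the circuits $Z_\pi^\pm$ are pairwise distinct as $\pi$ ranges over the words of all
good sets. By Lemma~\ref{lem:circuit}, the product of their discriminants divides $\init_w(D_n)$. So (F4) shows
that the zonotope
$$ \Zon\quad=\quad\sum_\pi\,\bigl([0,\lambda_\pi^+]+[0,\lambda_\pi^-]\bigr) $$
is a Minkowski summand of the face of $\N(D_n)$ that is minimized by $w$.

\section{Vertices and facets of the Newton polytope}

We count the faces of $\Zon$ by means of the hyperplanes $h_\pi^\perp$ in $\RR^Q$.

\begin{lemma}\label{lem:regions}
Let $I$ be a family of good sets. The hyperplanes $h_\pi^\perp$, where $\pi$ ranges over the words of the sets in
$I$, cut $\RR^Q$ into at least $L^{|I|}$ regions.
\end{lemma}

\begin{proof}
We choose the coordinates of $u\in\RR^Q$ one at a time, in the order fixed in Section 3. By
Lemma~\ref{lem:words}, the linear forms $\la h_\pi,u\ra$ whose last unknown is $u_S$ are those given by the words of
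$S$, and no two of them are proportional. Fix a region of the arrangement defined by the forms in the unknowns
before $u_S$, and take a generic point of it. If $S\in I$, the words of $S$ cut the line above this point in at least
$L$ distinct values of $u_S$. So the number of regions is multiplied by at least $L$.
\end{proof}

\begin{proposition}\label{prop:zonotope}
The zonotope $\Zon$ has at least $L^K$ vertices and at least $L^K$ facets.
\end{proposition}

\begin{proof}
Take a region from Lemma~\ref{lem:regions} for the family of all good sets, and let $\epsilon_\pi$ be the sign of
$-\la h_\pi,u\ra$ on it. The region contains a point $u$ that vanishes on the special vertices. At this point
$\la\lambda_\pi^\pm,u\ra=-\la h_\pi,u\ra$. Hence the cone
$$ \Gamma_\epsilon\,=\,\bigl\{u\,:\,\epsilon_\pi\la\lambda_\pi^+,u\ra\ge0\ \text{ and }\
\epsilon_\pi\la\lambda_\pi^-,u\ra\ge0\ \text{ for all }\pi\bigr\} $$
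is full-dimensional, so it is the normal cone of a vertex of $\Zon$. Different regions give different cones. This
proves the first assertion.

The vector $\delta=\lambda_\pi^+-\lambda_\pi^-$ is nonzero and does not depend on $\pi$. The cone $\Gamma_\epsilon$
is generated by facet normals of $\Zon$ together with its lineality space, which is orthogonal to all
$\lambda_\pi^\pm$. Since the cone is full-dimensional, it contains a facet normal $u$ with $\la\delta,u\ra\ne0$. For
every $\pi$, the two numbers $\epsilon_\pi\la\lambda_\pi^\pm,u\ra$ are then nonnegative and distinct. So
$\epsilon_\pi$ is the sign of $\la\lambda_\pi^++\lambda_\pi^-,u\ra$. Thus the facet determines the region, and the
second assertion follows.
\end{proof}

Since $1\le L\le n^n$, the bound \eqref{eq:K} gives
\begin{equation}\label{eq:lower}
L^K\,\ge\,L^{K-2}\,\ge\,(L/n)^{2^n}\,=\,\bigl(\,n!\,2^{-n}\,n^{-25\ell-1}\bigr)^{2^n}.
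\end{equation}
The logarithm of the right-hand side has the form \eqref{eq:main}.

\begin{proof}[Proof of the lower bounds for face numbers]
By Lemma~\ref{lem:summand} and Proposition~\ref{prop:zonotope}, the polytope $\N(D_n)$ has at least $L^K$ vertices and
at least $L^K$ facets. The same holds for $\N(E_n)$, because $\N(D_n)$ is a summand of it. Hinman \cite{Hin} proved that
every $d$-dimensional polytope satisfies $f_k\ge\min\{f_0,f_{d-1}\}$ for $0\le k\le d-1$. So all entries of both
$f$-vectors are at least $L^K$, and \eqref{eq:lower} applies.
\end{proof}

This proves Theorem~\ref{thm:secondary}, and all of Theorem~\ref{thm:hyper} except for the lower bound on missing
monomials.

\section{Missing monomials}

The vector $z$ was chosen to be even so that any two of the relations $\lambda_\pi^+$ are congruent modulo $2$. We now
exploit this. Together with \eqref{eq:lower}, the following result completes the proof of Theorem~\ref{thm:hyper}.

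\begin{proposition}\label{prop:missing}
For large $n$, at least $L^{K-2}$ two-dimensional faces of $\N(D_n)$ contain the exponent vector of a missing monomial in
their relative interior.
\end{proposition}

\begin{proof}
About a quarter of all sets are good and have index $1$. Choose two of them, $S\ne S'$, of the same cardinality. They are
incomparable and not special. Fix a word of each. Let $\lambda,\lambda'$ be the corresponding relations $\lambda_\pi^+$, let
$Z,Z'$ be their supports, and let $V$ be the plane that they span. By Lemma~\ref{lem:words}, a set of index $1$ occurs in the
support of $h_\pi$ only if $\pi$ is one of its own words. In particular, $S\in Z\setminus Z'$ and $S'\in Z'\setminus Z$.

Apply Lemma~\ref{lem:regions} to the good sets other than $S$ and $S'$. In one of the resulting regions, take a point $u$ that
vanishes on the special vertices. The coordinates $u_S$ and $u_{S'}$ do not occur in this arrangement, so we can adjust them
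to make $u$ orthogonal to $V$. After a small generic perturbation within $V^\perp$, every integer vector orthogonal to $u$ lies
in $V$. The signs of the numbers $\la\lambda_\pi^+,u\ra$ still determine the region.

For small $\varepsilon>0$, put
$$ P\,=\,\init_{w+\varepsilon u}(D_n)\,=\,\init_u\bigl(\init_w(D_n)\bigr). $$
Then $\N(P)$ is a face of $\N(D_n)$. A face of a Minkowski sum determines the corresponding faces of the summands. So $\N(P)$
determines the face of $\Zon$ that is minimized by $u$, and hence the region. We thus obtain at least $L^{K-2}$ different faces.

Let $C$ be a maximal cell of $\Pi_{w+\varepsilon u}$. It lies in a cell of $\Pi_w$, so both $w$ and $u$ are affine on $C$.
Therefore all integer relations supported on $C$ lie in $V$. By \eqref{eq:incomparable}, the cell omits $S$ or $S'$. Since
$\lambda$ and $\lambda'$ are primitive, these relations all lie in $\ZZ\lambda'$ or all lie in $\ZZ\lambda$.

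By (F3), every irreducible factor of $P$ divides some $E_C$. Its exponent vectors therefore lie in one coset of $\ZZ\lambda$ or
of $\ZZ\lambda'$. Both directions occur: $\Delta_Z\Delta_{Z'}$ divides $\init_w(D_n)$, and it divides $P$ because $u\perp V$. It
follows that $\N(P)$ is a parallelogram
$$ x+[0,\alpha\lambda]+[0,\alpha'\lambda']\qquad\text{with }x\in\ZZ^Q\text{ and integers }\alpha,\alpha'\ge1, $$
and that all exponent vectors of $P$ lie in $x+\ZZ\lambda+\ZZ\lambda'$. The point $x+(\lambda+\lambda')/2$ is integral and lies in
the relative interior of the parallelogram. It is not an exponent vector of $P$, so it is not one of $D_n$.
\end{proof}

Our results are asymptotic, and they do not give the exact entries for $n=5$. They also leave the size of the error in
\eqref{eq:main} open. Theorem~\ref{thm:terms} reduces it to $O(\log n)$ for the number of monomials. In the other counts we lose a
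factor of about $n$ for each of the $O(\log n)$ coordinates in $R$ and in the digit pairs.

\begin{problem}[\bf The error term]
Does \eqref{eq:main} hold with error $O(\log n)$ for the regular triangulations of the $n$-cube? Does it for the other face numbers?
\end{problem}

\end{document}
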